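\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CF}{\mathcal F}
\newcommand{\CM}{\mathcal M}
\newcommand{\SH}{\mathscr H}
\newcommand{\Fp}{\mathfrak p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\wt}{\widetilde}
\newcommand{\half}{\tfrac12}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title[Godement-Jacquet Kernels and the Second Moment]{The Godement-Jacquet Kernels for $\GL_n$: Square-Integrability and Pointwise Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

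\begin{abstract}
Let $k$ be a number field, $\pi$ a unitary cuspidal automorphic representation of $\GL_n(\BA_k)$, and $d=n[k:\BQ]$. Jiang and Li characterized the zeros of $L_f(s,\pi_f)$ by an identity of distributions between the Godement-Jacquet kernel $H_{\pi,s}$ and the Fourier transform of its dual $K_{\pi,1-s}$. For every $n$ and $k$ we strengthen this to an identity in a Hilbert space and to a pointwise identity. If $d\le4$, it holds in $L^2$, and $s$ is a zero of the complete $L$-function exactly when both kernels are square-integrable. If $d\le5$, the Hankel integral converges at every non-integral point. For larger $d$ we use an explicit Sobolev norm and explicit Riesz means. The endpoints come from the unconditional estimate
$\int_T^{2T}|L_f(\frac12+it,\pi_f)|^2\ud t\ll T^{d/2}(\log T)^{-2+\epsilon}$ for $d\geq3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

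\subsection{Godement-Jacquet kernels}
Fix a number field $k$, its adele ring $\BA$, and the standard character $\psi$ of $k\backslash\BA$. Let $\pi=\pi_\infty\otimes\pi_f$ be an irreducible unitary cuspidal automorphic representation of $\GL_n(\BA)$. When $n=1$ we suppose that $\pi$ is not a power of the idelic norm, so that the complete $L$-function $L(s,\pi)$ is always entire. Put $d=n[k:\BQ]$. The product of the finite $\epsilon$-factors is $\varepsilon q^{1/2-s}$, with $|\varepsilon|=1$ and $q$ a positive integer. Write
\[
L_f(s)=L_f(s,\pi_f)=\sum_{m\ge1}a_mm^{-s},\qquad L_f^*(s)=\varepsilon q^{s-\frac12}\sum_{m\ge1}\overline{a_m}\,m^{-s}.
\]
The \textbf{Godement-Jacquet kernel} and its \textbf{dual kernel}, introduced by D. Jiang and Z. Li in \cite{JL}, are
\[
H_{\pi,s}(x)=x^{s-\frac12}\sum_{m\le x}a_mm^{-s},\qquad
K_{\pi,s}(x)=\varepsilon(qx)^{s-\frac12}\sum_{m\le qx}\overline{a_m}\,m^{-s}\qquad(x>0).
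\]
They are regarded as functions on $\BA_\infty^\times$ through $x=|x_\infty|$. On functions of the norm, the $\pi_\infty$-Fourier transform of \cite{JL} acts as a Hankel transform $\CF$ on $\BR_+^\times$. Its kernel $\kappa$ is the push-forward of the Bessel kernel $k_{\pi_\infty,\psi_\infty}$ under the norm (Section \ref{ssec-rad}). The following theorem extends a result of L. Clozel on the Dedekind zeta function, recalled in \cite[Theorem 1.4]{JL}.

\begin{thm}[{Jiang-Li, \cite[Theorem 1.5 and Section 6.3]{JL}}]\label{thm:JL}
One has $L_f(s)=0$ if and only if, in the sense of distributions,
\begin{equation}\label{JL}
H_{\pi,s}(x)=-\CF(K_{\pi,1-s})(x)=-\int_0^\infty\kappa(xy)K_{\pi,1-s}(y)\ud^\times y.
\end{equation}
\end{thm}

Theorem \ref{thm:JL} leaves two questions open. The operator $\CF$ is unitary on $L^2(\BR_+^\times,\ud^\times x)$, but the theorem does not place the kernels in that space. Also, $\kappa(u)$ oscillates with growing amplitude $u^{1/2d}$, and the theorem does not say whether the integral in \eqref{JL} converges.

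\subsection{Hilbert space and pointwise identities}
Let $\CM f(w)=\int_0^\infty f(x)x^{\frac12-w}\ud^\times x$ and $e_d=\max(0,\frac d4-1)$. Let $\SH$ be the Sobolev space of order $-e_d$ in the variable $\log x$, with norm
\[
\|f\|_{\SH}^2=\frac1{2\pi}\int_\BR|\CM f(\half+it)|^2(1+t^2)^{-e_d}\ud t .
\]
Then $\CF$ is unitary on $\SH$, and $\SH=L^2(\BR_+^\times,\ud^\times x)$ when $d\le4$.

\begin{thm}\label{thm:H}
For every $\pi$ as above and every $s\in\BC$, the following hold.
\begin{enumerate}
\item $H_{\pi,s}\in\SH$ if and only if $\Re s<\frac12$ or $L(s,\pi)=0$.
\item $K_{\pi,1-s}\in\SH$ if and only if $\Re s>\frac12$ or $L(s,\pi)=0$.
\item Both kernels lie in $\SH$ if and only if $L(s,\pi)=0$. In that case $H_{\pi,s}=-\CF(K_{\pi,1-s})$ in $\SH$, and the two kernels have the same norm.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:P}
Let $r\ge0$ be an integer with $d\le4r+5$, and let $x>0$, $x\notin\BZ$. The limit
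\[
\lim_{Y\to\infty}\int_0^Y\Big(1-\frac yY\Big)^r\kappa(xy)K_{\pi,1-s}(y)\ud^\times y
\]
exists if and only if $\Re s>\frac12-\frac{2r+1}{2d}$ or $L(s,\pi)=0$. In that case the convergence is locally uniform in $x\notin\BZ$, and the limit equals
$L_f(s)x^{s-\frac12}-H_{\pi,s}(x)$.
\end{thm}

For $d\le5$ we may take $r=0$. Then \eqref{JL} holds as written at every zero of $L(s,\pi)$ and every $x\notin\BZ$. Conversely, its validity at a single such $x$ forces $L_f(s)=0$.

\subsection{The second moment}
The classical estimate
\begin{equation}\label{class}
\int_T^{2T}|L_f(\beta+it)|^2\ud t\ll T^\epsilon\big(T+T^{d(1-\beta)}\big)\qquad(\beta\ge\half)
\end{equation}
suffices for Theorem \ref{thm:H} when $d\le3$, and for Theorem \ref{thm:P} when $d<4r+5$. For Theorem \ref{thm:H} with $d\ge4$ one must remove $T^\epsilon$ and then save more than one full power of $\log T$. We save almost two, without assuming the Ramanujan conjecture.

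\begin{thm}\label{thm:M}
Let $d\ge3$ and $\epsilon>0$. For $T\ge2$, uniformly for $\beta$ in compact subsets of $(\frac1d,1-\frac1d)$,
\[
\int_T^{2T}|L_f(\beta+it)|^2\ud t\ll_{\pi,\epsilon}\frac{T^{d(1-\beta)}}{(\log T)^{2-\epsilon}} .
\]
\end{thm}

\begin{cor}\label{cor:4}
Let $d\le4$; for instance, let $\pi$ be any unitary cuspidal representation of $\GL_4(\BA_\BQ)$. Then
\[
\int_1^\infty\Big|\sum_{m\le x}a_m\Big|^2\frac{\mathrm dx}{x^2}=\frac1{2\pi}\int_\BR\frac{|L_f(\frac12+it)|^2}{\frac14+t^2}\ud t<\infty .
\]
Moreover, $L_f$ has no zero with $\Re s>\frac12$ if and only if the functions $H_{\pi,0}(x/u)$, $u\ge1$, span a dense subspace of $L^2([1,\infty),\ud^\times x)$.
\end{cor}

For the Riemann zeta function, the $L^2$-theory of the kernels is due to J.-F. Burnol \cite{Bur}. L. Clozel and P. Sarnak \cite{CS} proved a universal lower bound for the second integral in Corollary \ref{cor:4}. A. de Roton \cite{dR1,dR2} proved its finiteness in degree less than four, and extended the Beurling-Nyman criterion to Dirichlet series for which it is finite. The last assertion of the corollary is her criterion, now available in degree four. The integration by parts behind Theorem \ref{thm:P} follows the classical treatment of Voronoi series (\cite{CN,Haf}).

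Power savings in \eqref{class} are known for special $\pi$, notably for $\GL_3$ over $\BQ$ (\cite{DLY}). We know of none for general $\pi$ with $d\ge4$, and P. Nelson's subconvexity bound \cite{Nel} does not supply one. We recall, from memory, a recent preprint of L. Li that saves a small power of $\log T$ in this moment.

The closest method is K. Soundararajan's weak subconvexity \cite{Sou}, which saves $(\log T)^{1-\epsilon}$ in the pointwise convexity bound. From it we take the difference operator that removes the peaks of an Euler product. We apply that operator to the small primes only, separately for each $t$, and average the large primes over $t$ by a sifted mean value theorem in the manner of P. Gallagher \cite{Gal}. The two parts are joined by a weighted $L^2$-estimate in the spirit of G. Hal\'asz \cite{Hal}.

The ideal statement would be Theorems \ref{thm:H} and \ref{thm:P} with $\SH=L^2$ and $r=0$ for all $d$. We do not prove this. It follows from the Lindel\"of hypothesis, and its $L^2$ part, asked for all powers of $L_f$, is equivalent to that hypothesis (Remark \ref{rmk:LH}).

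\subsection{Organization of the paper}
Section \ref{sec-pre} collects the analytic facts we use and describes $\CF$. Theorem \ref{thm:M} is proved in Section \ref{sec-M}, where the main step is Proposition \ref{prp:key}. Section \ref{sec-H} contains the proofs of Theorem \ref{thm:H} and Corollary \ref{cor:4}, and Section \ref{sec-P} that of Theorem \ref{thm:P}. Implied constants may depend on $\pi$ and on fixed parameters such as $s$ and $\epsilon$.

\section{Standard $L$-functions and the Radial Fourier Transform}\label{sec-pre}

\subsection{Analytic properties of $L_f$}
Grouping the primes of $k$ above each rational prime gives
\begin{equation}\label{Euler}
L_f(w)=\prod_p\prod_{j=1}^d(1-\alpha_{j,p}p^{-w})^{-1},\qquad|\alpha_{j,p}|\le p^{\frac12-\vartheta},
\end{equation}
for some $\vartheta>0$. The bound is \cite{LRS} at the unramified places and \cite{JS} at the finitely many others. Put $\lambda(p^l)=\sum_j\alpha_{j,p}^l$, so that $\lambda(p)=a_p$. With $\Lambda$ the von Mangoldt function, we have
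\begin{equation}\label{Cheb}
\sum_{m\le X}|\lambda(m)|^2\Lambda(m)\ll X .
\end{equation}
Indeed, let $A_\Fp$ be the Satake matrix at $\Fp$. For unramified $p$, Cauchy's inequality gives
\[
|\lambda(p^l)|^2\log p\le[k:\BQ]\sum_{N\Fp^j=p^l}|\operatorname{tr}A_\Fp^j|^2\log N\Fp .
\]
The last sum is a coefficient of $-L'/L$ for the partial Rankin-Selberg $L$-function of $\pi\times\wt\pi$. That function has a simple pole at $1$ and no other zero or pole on $\Re w\geq1$ (\cite{JS,Sha}), so the Wiener-Ikehara theorem applies. The ramified primes contribute $o(X)$ by \eqref{Euler}.

By \cite{GJ}, $L_f$ is entire, has polynomial growth in vertical strips, and satisfies
\begin{equation}\label{FE}
L_f(w)=\gamma_\infty(w)L_f^*(1-w),\qquad
\gamma_\infty(w)=\varepsilon_\infty\prod_{j=1}^d\frac{\Gamma_\BR(1-w+\overline{\mu_j})}{\Gamma_\BR(w+\mu_j)} .
\end{equation}
Here $\Gamma_\BR(w)=\pi^{-w/2}\Gamma(w/2)$, $|\varepsilon_\infty|=1$, and $\Re\mu_j>-\frac12$ by \cite{JS}. So $\gamma_\infty$ is holomorphic for $\Re w\le\frac12$ and has modulus one on $\Re w=\frac12$. In vertical strips, $|\gamma_\infty(\beta+it)|\asymp|t|^{d(1/2-\beta)}$ for large $|t|$. The zeros of $L(s,\pi)$ are those of $L_f(s)$ when $\Re s\ge\frac12$, and those of $L_f^*(1-s)$ when $\Re s\le\frac12$. Estimates for $t>0$ extend to $t<0$, and to $L_f^*$, on replacing $\pi$ by $\wt\pi$.

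\subsection{The radial transform}\label{ssec-rad}
For a non-zero rational function $P$ put
\[
\kappa_P(u)=\frac1{2\pi i}\int\gamma_\infty(w)P(w)u^{w-\frac12}\ud w,\qquad\kappa=\kappa_1 .
\]
The contour runs upward and leaves all poles on its right. Its ends are vertical half-lines far enough to the right for absolute convergence. Define $\wt\kappa_P$ in the same way from $1/\gamma_\infty(1-w)$, which has the shape \eqref{FE} with conjugate parameters.

We use the classical asymptotic formula for such Barnes integrals (\cite{Bra}; see also \cite[Lemma 1]{CN}). If $P(w)$ is asymptotic to a non-zero multiple of $w^j$ at infinity, then for $u\ge u_0>0$
\begin{equation}\label{asym}
\kappa_P(u)=u^{\frac{2j+1}{2d}+i\mu}\Big(c_+e^{2\pi idu^{1/d}}+c_-e^{-2\pi idu^{1/d}}+O(u^{-1/d})\Big).
\end{equation}
Here $c_\pm\ne0$ depend on $P$, and $\mu\in\BR$ depends only on $\pi_\infty$. The same holds for $\wt\kappa_P$ with $-\mu$. Derivatives are covered too, since $u\kappa_P'(u)=\kappa_{(w-1/2)P}(u)$.

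For $\varphi\in C_c^\infty(\BR_+^\times)$ define
\[
\CF\varphi(y)=\int_0^\infty\kappa(xy)\varphi(x)\ud^\times x=\frac1{2\pi i}\int_{(\beta)}\gamma_\infty(w)\CM\varphi(1-w)y^{w-\frac12}\ud w\qquad(\beta\le\half).
\]
This function decays rapidly as $y\to\infty$. On the critical line
\begin{equation}\label{MF}
\CM(\CF\varphi)(w)=\gamma_\infty(w)\CM\varphi(1-w),
\end{equation}
so $\CF$ extends to a unitary operator on $\SH$. Equation \eqref{MF} is the Archimedean local functional equation for the trivial character. Hence push-forward under the norm carries $\CF_{\pi_\infty,\psi_\infty}$ to $\CF$, and by duality the two transforms agree on functions of the norm.

Termwise integration gives, for $\Re w\ge2+|s|$,
\begin{equation}\label{MHK}
\CM H_{\pi,s}(w)=\frac{L_f(w)}{w-s},\qquad\CM K_{\pi,1-s}(w)=\frac{L_f^*(w)}{w-1+s}.
\end{equation}
The next formula is implicit in \cite[Section 6]{JL}.

\begin{prp}\label{prp:def}
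For $s\in\BC$ and $\varphi\in C_c^\infty(\BR_+^\times)$,
\[
\int_0^\infty K_{\pi,1-s}(y)\CF\varphi(y)\ud^\times y=\int_0^\infty\big(L_f(s)x^{s-\frac12}-H_{\pi,s}(x)\big)\varphi(x)\ud^\times x .
\]
\end{prp}

\begin{proof}
Let $c=2+|s|$. By \eqref{MHK} and \eqref{FE}, the left side equals
$\frac1{2\pi i}\int_{(1-c)}L_f(w)\CM\varphi(1-w)(s-w)^{-1}\ud w$.
Move the line to $\Re w=c$. The pole at $s$ gives the first term on the right, and by \eqref{MHK} the new integral gives the second.
\end{proof}

\section{The Second Moment}\label{sec-M}

In this section $T$ is large, $\ell=\log T$, $x_0=d\ell/2$, and $\|\cdot\|$ is the norm of $L^2([T,2T],\mathrm dt)$. The letter $C$ denotes constants depending only on $\pi$. For a large parameter $z\le T$, let $m_z$ be the largest divisor of $m$ composed of primes $p\le z$.

\subsection{Mean values of the coefficients}

\begin{lem}\label{lem:b}
There is a multiplicative function $b$ with $b(m)\ge|a_m|^2$ such that
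\begin{gather}
\sum_{m\le X}b(m)\ll X(\log2X)^C\qquad(X\ge1),\label{b1}\\
\sum_{X<m\le eX,\ m_z=1}b(m)\ll\frac X{\log X}\Big(\frac{\log X}{\log z}\Big)^C\qquad(X\ge z),\label{b2}\\
\sum_{m\ge1}b(m)\,m_z^{2/\log z}\,m^{-1-1/\ell}\ll\ell^C.\label{b3}
\end{gather}
\end{lem}

\begin{proof}
Define $b$ by
\[
\sum_{l\ge0}b(p^l)X^l=\prod_{i,j}(1-\alpha_{i,p}\overline{\alpha_{j,p}}X)^{-1}=\exp\sum_{l\ge1}\frac{|\lambda(p^l)|^2}lX^l .
\]
By Cauchy's identity, $b(p^l)$ is a sum of squared moduli of Schur polynomials in the $\alpha_{j,p}$, one of which is $a_{p^l}$. So $b(m)\ge|a_m|^2$.

Let $b'$ be the restriction of $b$ to the integers composed of primes from a given set. Then $b'\log\le b'*(|\lambda|^2\Lambda)$. By \eqref{Cheb},
\[
\sum_{m\le X}b'(m)\log m\ll X\sum_{m\le X}\frac{b'(m)}m\le X\exp\sum_{p^l\le X}\frac{|\lambda(p^l)|^2}{lp^l},
\]
where $p$ runs over the given set. Apply \eqref{Cheb} and partial summation to the exponent. The set of all primes gives \eqref{b1}, and the set of primes $p>z$ gives \eqref{b2}.

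For \eqref{b3}, take the logarithm of the Euler product. The prime powers with $p>z$ or $p^l\le z^{1/\vartheta}$ contribute $O(\log\ell)$ by \eqref{Cheb}. Each remaining prime power contributes $O(p^{-l\vartheta})$ by \eqref{Euler}. These terms sum to $O(1/z)$ for each $p\le z$, hence to $O(1)$ in total.
\end{proof}

We use the mean value theorem \cite{MV} and its sifted form:
\begin{align}
\Big\|\sum c_mm^{-it}\Big\|^2&\ll\sum(T+m)|c_m|^2,\label{mv}\\
\Big\|\sum_{m_z=1}c_mm^{-it}\Big\|^2&\ll\sum_{m_z=1}\Big(Tz^2+\frac m{\log z}\Big)|c_m|^2.\label{smv}
\end{align}
To obtain \eqref{smv}, bound its left side by
$T^2\int_0^\infty|\sum_{y<m\le ye^{1/T},\,m_z=1}c_m|^2\ud^\times y$, using Gallagher's lemma \cite{Gal}. Then apply Cauchy's inequality and Selberg's sieve bound: an interval of length $U$ contains $O(z^2+U/\log z)$ integers with $m_z=1$.

\subsection{Gaussian sums}
Let $G(v)=(4\pi)^{-1/2}e^{-v^2/4}$ and
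\begin{equation}\label{S}
S(x,t)=\sum_m\frac{a_m}{m^{1+it}}G(\log m-x)=\frac1{2\pi i}\int_{(c)}L_f(1+it+\xi)e^{\xi^2+x\xi}\ud\xi .
\end{equation}
Any real $c$ is allowed, since $L_f$ is entire. For $\Re\xi>0$ we have
\begin{equation}\label{Lap}
\int_\BR S(x,t)e^{-\xi x}\ud x=L_f(1+it+\xi)e^{\xi^2}.
\end{equation}
Write $S(x)$ for the function $t\mapsto S(x,t)$. By \eqref{mv} and \eqref{b1},
\begin{equation}\label{Striv}
\|S(x)\|\ll(2+|x|)^C\big(1+T^{\frac12}e^{-\max(x,0)/2}\big).
\end{equation}

\begin{lem}\label{lem:afe}
Fix $0<\eta\le\frac1{10}$. Let $\frac12\le\beta\le1-\eta$ and $\tau=\min(1-\beta,\frac12-\eta)$. Put $\omega(v)=e^{\tau v}$ for $v\le0$ and $\omega(v)=e^{-v}$ for $v\ge0$. Then
\[
\|L_f(\beta+it)\|\ll T^{d(1-\beta)/2}\int_\BR\|S(x_0+v)\|\,\omega(v)\ud v .
\]
\end{lem}

\begin{proof}
Let $w=\beta+it$. We have $L_f(w)=I_+-I_-$, where
\[
I_\pm=\frac1{2\pi i}\int_{(\pm2)}L_f(w+\xi)e^{2\xi^2+x_0\xi}\frac{\mathrm d\xi}\xi .
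\]
Inserting \eqref{Lap} gives $I_+=\int S(x,t)e^{(1-\beta)x}V_+(x-x_0)\ud x$, with
\[
V_+(v)=\frac1{2\pi i}\int_{(2)}e^{2\xi^2-(\xi+\beta-1)^2-v\xi}\frac{\mathrm d\xi}\xi\ll\min(1,e^{-2v}).
\]
Hence $e^{(1-\beta)x}V_+(x-x_0)\ll T^{d(1-\beta)/2}\omega(x-x_0)$.

Write \eqref{FE} as $L_f(w)=\gamma(w)\overline{L_f(1-\overline w)}$, with $\gamma(w)=\varepsilon q^{1/2-w}\gamma_\infty(w)$. Then \eqref{Lap} gives $I_-=\int\overline{S(x,t)}e^{\beta x}V_-(x,t)\ud x$, with
\[
V_-(x,t)=\frac1{2\pi i}\int_{(-c)}\gamma(w+\xi)e^{2\xi^2-(\beta+\xi)^2+(x+x_0)\xi}\frac{\mathrm d\xi}\xi .
\]
Here we may take any $c\in[\beta-\frac12+\eta,2]$. The bound for $\gamma_\infty$ yields
\[
e^{\beta x}V_-(x,t)\ll T^{d(1-\beta)/2}e^{(\beta-c)(x-x_0)}.
\]
Take $c=2$ for $x\ge x_0$ and $c=\beta-\frac12+\eta$ for $x<x_0$. Minkowski's inequality finishes the proof.
\end{proof}

Inserting \eqref{Striv} in Lemma \ref{lem:afe} gives
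\begin{equation}\label{crude}
\|L_f(\beta+it)\|\ll T^{d(1-\beta)/2}\big(\ell^C+T^{(1-\tau d)/2}\big).
\end{equation}
For small $\eta$ this is \eqref{class} in the range $\beta\le1-\eta$. For larger $\beta$, \eqref{class} follows from the convexity bound.

Assume from now on that $d\ge3$. With $\beta=\frac12$ and $\eta=\frac1{10}$ we have $\tau d>1$, so \eqref{crude} gives
$\int_{-U}^U|L_f(\frac12+it)|^2\ud t\ll U^{d/2}(\log U)^C$ for $U\geq2$. Taking $c=-\frac12$ in \eqref{S}, we obtain $\|S(x)\|\ll\ell^Ce^{(x_0-x)/2}$. Fix $h=C_0\log\ell$ with a large constant $C_0=C_0(\pi)$. Then
\begin{equation}\label{decay}
\|S(x)\|\ll\ell^{-1}\qquad(x\ge x_0+h).
\end{equation}
Our aim is to carry this saving back to $|x-x_0|\le h$.

\subsection{The small primes}
Fix a small $\epsilon>0$ and define $z$ by $\log z=\ell^{1-\epsilon}$. Let $g(v)=(2\pi)^{-1/2}e^{-v^2/2}$ and
\[
S_1(y,t)=\sum_{m_z=m}\frac{a_m}{m^{1+it}}g(\log m-y),\qquad
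S_2(y,t)=\sum_{m_z=1}\frac{a_m}{m^{1+it}}g(\log m-y).
\]
Since $a_m$ is multiplicative and $g*g=G$,
\begin{equation}\label{conv}
S(x,t)=\int_\BR S_1(y,t)S_2(x-y,t)\ud y .
\end{equation}

\begin{lem}\label{lem:filter}
There is an integer $D=D(\pi,\epsilon)$ with the following property. For every real $t$ there are $c_0(t),\dots,c_D(t)\ll1$, with $|c_D(t)|=1$, such that the function $f_t(y)=\sum_{l=0}^Dc_l(t)S_1(y-2hl,t)$ satisfies
\[
\int_{|y|\le\ell}(1+|y|)\,|f_t(y)|^2\ud y\ll\ell^{3\epsilon}.
\]
The implied constants do not depend on $t$.
\end{lem}

\begin{proof}
Let $A(\xi)=\sum_{m_z=m}a_mm^{-1-it-\xi}$, a finite Euler product. For $\Re\xi\ge0$, \eqref{Euler} gives
\begin{equation}\label{logA}
\log A(\xi)=\sum_{p\le z}\frac{a_p}{p^{1+it+\xi}}+O(1),\qquad
-\frac{A'}A(\xi)=\sum_{p\le z}\frac{a_p\log p}{p^{1+it+\xi}}+O(1).
\end{equation}
By \eqref{Cheb}, $\sum_{p\le z}|a_p|^2/p\le C_1\log\ell$ for some $C_1=C_1(\pi)$. In particular $A(\xi)\ll\ell^C$.

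We first locate the peaks of $A$, following \cite{Sou}. Call $u$ a peak if $|u|\le\log\ell$ and $|A(iu)|\ge\ell^\epsilon$. Put $\delta=\epsilon^2/(4C_1)$ and $R=\lceil1/\delta\rceil$. Suppose that $u_1,\dots,u_R$ are peaks at mutual distances at least $\ell^{-\delta}$. For $v=u_i-u_j$ with $i\ne j$,
\[
\sum_{p\le z}\frac{\cos(v\log p)}p=\log\Big|\zeta\Big(1+\frac1{\log z}+iv\Big)\Big|+O(1)\le\delta\log\ell+O(1),
\]
because $\zeta(\sigma+iv)\ll|v|^{-1}+\log(2+|v|)$ for $\sigma>1$. Add \eqref{logA} over the points $iu_j$ and apply Cauchy's inequality:
\[
\big(R\epsilon\log\ell-O(1)\big)^2\le C_1\log\ell\sum_{p\le z}\frac1p\Big|\sum_jp^{-iu_j}\Big|^2\le C_1\big(R+R^2\delta+o(1)\big)(\log\ell)^2 .
\]
This gives $\epsilon^2\le2C_1\delta+o(1)$, which is false for large $T$. So a maximal $\ell^{-\delta}$-separated set of peaks has fewer than $R$ elements. Adding arbitrary points, we obtain $u_1,\dots,u_R$ such that every peak is within $\ell^{-\delta}$ of some $u_j$.

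Let $M$ be a large integer depending on $\pi$ and $\epsilon$. Put $D=RM$ and define the $c_l(t)$ by
\[
Q(\xi)=\prod_{j=1}^R\big(1-e^{-2h(\xi-iu_j)}\big)^M=\sum_{l=0}^Dc_l(t)e^{-2hl\xi}.
\]
For $\Re\xi\ge0$ we have $Q\ll1$ and $Q'\ll h$. At a peak $u$, both $Q(iu)$ and $Q'(iu)$ are $O(h(h\ell^{-\delta})^{M-1})$. For large $M$ this outweighs the bound $A\ll\ell^C$. For $|u|>\log\ell$ we have $\ell^C\ll e^{u^2/4}$. Therefore, with $\xi=\alpha+iu$,
\begin{equation}\label{AQ}
|A(\xi)Q(\xi)|+|A(\xi)Q'(\xi)|\ll h\ell^\epsilon e^{u^2/4}
\end{equation}
on the line $\alpha=0$. The same holds on $\alpha=1$, where $A\ll1$. The maximum principle, applied to $AQe^{\xi^2/4}$ and $AQ'e^{\xi^2/4}$, extends \eqref{AQ} to $0\le\alpha\le1$.

Next let $0<\alpha\le1$. By \eqref{Cheb} and Cauchy's inequality, $\sum_{e^j<p\le e^{j+1}}|a_p|p^{-1}\log p\ll1$. Expanding the square in \eqref{logA}, we get
\[
\int_\BR\Big|\frac{A'}A(\alpha+iu)\Big|^2e^{-u^2/2}\ud u\ll1+\sum_{i,j\ge0}e^{-\alpha(i+j)-(i-j)^2/4}\ll\frac1\alpha .
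\]
The Laplace transform $F(\xi)=\int f_t(y)e^{-\xi y}\ud y$ equals $A(\xi)Q(\xi)e^{\xi^2/2}$. Thus
\[
F'=\Big(\big(A'/A+\xi\big)AQ+AQ'\Big)e^{\xi^2/2}.
\]
Plancherel's theorem and \eqref{AQ} now give
\[
\int_\BR|f_t(y)|^2\ud y\ll h^2\ell^{2\epsilon},\qquad
\int_\BR y^2|f_t(y)|^2e^{-2\alpha y}\ud y\ll\frac{h^2\ell^{2\epsilon}}\alpha .
\]
With $\alpha=1/Y$, the second bound shows that $\int_{Y\le|y|\le2Y}|y||f_t(y)|^2\ud y\ll h^2\ell^{2\epsilon}$ for $Y\ge1$. Sum over the $O(\log\ell)$ powers of two $Y\le\ell$.
\end{proof}

\subsection{The large primes and the proof of Theorem \ref{thm:M}}

\begin{prp}\label{prp:key}
For $|x-x_0|\le h$ we have $\|S(x)\|\ll\ell^{-1+C\epsilon}$, with $C$ independent of $\epsilon$.
\end{prp}

\begin{proof}
Put $x'=x+2hD$. By \eqref{conv},
\[
\sum_{l=0}^Dc_l(t)S(x'-2hl,t)=\int_\BR f_t(y)S_2(x'-y,t)\ud y .
\]
The term $l=D$ has modulus $|S(x,t)|$. Split the integral at $|y|=\ell/8$. On the inner part use Cauchy's inequality and Lemma \ref{lem:filter}. This gives, for each $t$,
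\begin{equation}\label{three}
|S(x,t)|^2\ll\sum_{l=1}^D|S(x+2hl,t)|^2+\ell^{3\epsilon}\int_{|y|\le\ell/8}\frac{|S_2(x'-y,t)|^2}{1+|y|}\ud y+\sum_{l=0}^D|E_l(t)|^2,
\end{equation}
where
\[
E_l(t)=\int_{|y|>\ell/8}S_1(y-2hl,t)S_2(x'-y,t)\ud y .
\]
The coefficients $c_l(t)$ no longer occur, so we may integrate \eqref{three} over $[T,2T]$. The first sum contributes $O(\ell^{-2})$ by \eqref{decay}.

In the second term $v=x'-y$ lies in $[\frac54\ell,d\ell]$, because $d\ge3$. By \eqref{smv}, \eqref{b1} and \eqref{b2},
\begin{align*}
\|S_2(v)\|^2&\ll\sum_{m_z=1}\frac{b(m)}{m^2}\Big(Tz^2+\frac m{\log z}\Big)e^{-(\log m-v)^2}\\
&\ll Tz^2e^{-v}\ell^C+\frac1{\ell\log z}\Big(\frac\ell{\log z}\Big)^C\ll\ell^{-2+C\epsilon}.
\end{align*}
So the second term also contributes $O(\ell^{-2+C\epsilon})$.

Finally, write $E_l(t)=\sum_ma_mm^{-1-it}g_l(m)$, where
\[
g_l(m)=\int_{|y|>\ell/8}g(\log m_z-y+2hl)\,g\big(\log(m/m_z)-x'+y\big)\ud y .
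\]
Insert the factor $e^{(|y|-\ell/8)/\log z}\ge1$ and extend the integral to $\BR$. With $x''=x'-2hl\in[\ell,d\ell]$, we obtain
\[
g_l(m)\ll e^{-\ell^\epsilon/8}\,m_z^{1/\log z}\,e^{-(\log m-x'')^2/5}.
\]
For such $x''$ we have $(1+T/m)e^{-2(\log m-x'')^2/5}\ll m^{-1/\ell}$. Hence \eqref{mv} and \eqref{b3} give $\|E_l\|^2\ll\ell^Ce^{-\ell^\epsilon/4}\ll\ell^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:M}]
By \eqref{FE}, $|L_f(\beta+it)|\asymp T^{d(1/2-\beta)}|L_f(1-\beta+it)|$. So we may assume that $\frac12\le\beta\le1-\frac1d-\eta$ with $0<\eta\le\frac1{15}$. In Lemma \ref{lem:afe} we then have $\tau\ge\frac1d+\eta$. By \eqref{Striv}, the range $|v|>h$ contributes
\[
\ll\ell^Ce^{-h/d}+T^{(1-\tau d)/2}\ll\ell^{-1}
\]
to the integral, provided $C_0$ is large. By Proposition \ref{prp:key}, the range $|v|\le h$ contributes $O(\ell^{-1+C\epsilon})$. Since $\epsilon$ is arbitrary, the theorem follows.
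\end{proof}

\section{The Kernels in Hilbert Space}\label{sec-H}

Let $\mathbb H^2$ be the Hardy space of the half-plane $\Re w>\frac12$. We use the Paley-Wiener theorem in the following form. A function $f$ of polynomial growth, supported in $[1,\infty)$, lies in $\SH$ if and only if $(w+\frac12)^{-e_d}\CM f(w)$ continues to an element of $\mathbb H^2$. In that case $\CM f$ on the critical line is given by the boundary values.

\begin{proof}[Proof of Theorem \ref{thm:H}]
We claim that
\begin{equation}\label{Hardy}
(w+\half)^{-1-e_d}L_f(w)\in\mathbb H^2 .
\end{equation}
Note that $2+2e_d=\max(2,\frac d2)$. Suppose that $d\ge3$ and $\frac12\le\beta\le\frac35$. By Theorem \ref{thm:M}, the range $T\le|t|\le2T$ contributes $O((\log T)^{-3/2})$ to the squared norm on the line $\Re w=\beta$. This is summable over $T=2^j$, uniformly in $\beta$. If $d\le2$ or $\frac35\le\beta\le2$, then \eqref{class} bounds the same contribution by a fixed negative power of $T$. For $\beta\ge2$, $L_f$ is bounded. This proves \eqref{Hardy}.

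By \eqref{MHK} and \eqref{Hardy}, $H_{\pi,s}\in\SH$ if and only if $L_f(w)/(w-s)$ has no pole in $\Re w\ge\frac12$. This is (1). The same argument for $\wt\pi$, after dilating by $q$, gives (2). Together they give the first assertion of (3). If $L(s,\pi)=0$, then \eqref{MF} and \eqref{FE} show that on the critical line
\[
\CM(\CF K_{\pi,1-s})(w)=\gamma_\infty(w)\frac{L_f^*(1-w)}{s-w}=-\frac{L_f(w)}{w-s}=-\CM H_{\pi,s}(w).
\]
The norms agree because $\CF$ is unitary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:4}]
The displayed formula is Plancherel's identity for $H_{\pi,0}\in L^2$. The Mellin transform of $H_{\pi,0}(x/u)$ is $u^{1/2-w}L_f(w)/w$. By the Beurling-Lax theorem, these functions span a dense subspace of $\mathbb H^2$ if and only if $L_f(w)/w$ is outer. This function is holomorphic across the critical line, and $L_f(\beta)\to1$ as $\beta\to+\infty$. So it has no singular inner factor, and it is outer exactly when it has no zero in $\Re w>\frac12$.
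\end{proof}

\section{Convergence of the Hankel Integral}\label{sec-P}

Fix $s$ and $r$ with $d\le4r+5$. Put $c=2+|s|$ and $\partial=y\frac{\mathrm d}{\mathrm dy}$.

\subsection{Primitives of the dual kernel}
Let $K^{(0)}(y)=K_{\pi,1-s}(y)-L_f^*(1-s)y^{1/2-s}$. For $j\ge1$ let
\begin{equation}\label{Kj}
K^{(j)}(y)=\frac1{2\pi i}\int\frac{L_f^*(w)\,y^{w-\frac12}}{(w-1+s)(w-c-1)^j}\ud w .
\end{equation}
The contour is the line $\Re w=c$, deformed in a bounded region so as to pass to the left of $1-s$. By \eqref{MHK}, $(\partial-c-\frac12)K^{(j+1)}=K^{(j)}$ in the sense of distributions for $j\ge0$. In particular $K^{(1)}$ is locally absolutely continuous.

\begin{lem}\label{lem:prim}
For each integer $\nu\ge0$ we have $K^{(r+\nu+1)}(Y)=o(Y^{-(2\nu+1)/2d})$ as $Y\to\infty$.
\end{lem}

\begin{proof}
Put $\alpha=\frac12-\frac{2\nu+1}{2d}$. We must obtain the bound $o(Y^{\alpha-1/2})$. The denominator in \eqref{Kj} has degree $r+\nu+2$. For $\beta\le\frac12$, \eqref{class}, \eqref{FE} and Cauchy's inequality give
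\[
\int_{T\le|t|\le2T}|L_f^*(\beta+it)|\ud t\ll T^\epsilon\big(T^{1+d(\frac12-\beta)}+T^{\frac12+\frac d2(1-\beta)}\big).
\]
At $\beta=\alpha$ the two exponents are $\nu+\frac32$ and $(d+2\nu+3)/4$. Both are less than $r+\nu+2$, unless $\nu=0$ and $d=4r+5$.

Outside that case, move the contour to $\Re w=\alpha-\eta$ for a small $\eta>0$, indented to the left of $1-s$ if necessary. The mean value bounds are uniform in $\beta$, so the horizontal segments tend to zero along a suitable sequence of heights. The new integral converges absolutely and is $O(Y^{\alpha-\eta-1/2})$.

Suppose now that $\nu=0$ and $d=4r+5$. Then $\frac1d<\alpha<1-\frac1d$. For $\eta$ small and $|\beta-\alpha|\le\eta$, Theorem \ref{thm:M} gives
\begin{equation}\label{crit}
\int_{T\le|t|\le2T}\frac{|L_f^*(\beta+it)|}{|t|^{r+2}}\ud t\ll\frac{T^{d(\alpha-\beta)/2}}{(\log T)^{1/2}} .
\end{equation}
Let $T_0=Y^{2/d}$ and $T_1\in[T_0,2T_0]$. Use the line $\Re w=\alpha-\eta$, indented as before, for $|t|\le T_1$. Use the line $\Re w=\alpha+\eta$ for $|t|\ge T_1$, and join the pieces by horizontal segments. Summing \eqref{crit} dyadically, the vertical parts contribute
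\[
\ll Y^{\alpha-\frac12}\big(Y^{-\eta}T_0^{d\eta/2}+Y^{\eta}T_0^{-d\eta/2}\big)(\log Y)^{-\frac12}\ll Y^{\alpha-\frac12}(\log Y)^{-\frac12}.
\]
By \eqref{crit} again, the horizontal parts contribute $O(Y^{\alpha-1/2}/T_0)$ on average over $T_1$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:P}}
Let $x$ range over a compact subset of $\BR_+^\times\setminus\BZ$. All limits below are uniform in $x$. Put $\rho(y)=(1-y/Y)^r$. Since $K_{\pi,1-s}$ vanishes near $0$, the integral over $y\le1$ has a limit. The rest equals $I_1(Y)+L_f^*(1-s)I_2(Y)$, where
\[
I_1(Y)=\int_1^Y\rho(y)\kappa(xy)K^{(0)}(y)\ud^\times y,\qquad
I_2(Y)=\int_1^Y\rho(y)\kappa(xy)y^{\frac12-s}\ud^\times y .
\]
Fix an integer $J$, large in terms of $d$, $r$ and $s$.

\emph{The integral $I_1$.} Put $\Phi(y)=\rho(y)\kappa(xy)$ and $\partial^*=-\partial-c-\frac12$. Integration by parts gives
\[
I_1(Y)=\sum_{j=0}^{J-1}\Big[(\partial^*)^j\Phi\cdot K^{(j+1)}\Big]_1^Y+\int_1^Y(\partial^*)^J\Phi\cdot K^{(J)}\ud^\times y .
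\]
The boundary terms at $1$ have limits. At $y=Y$, the function $(\partial^*)^j\Phi$ vanishes for $j<r$. For $j=r+\nu$ it is $O(Y^{(2\nu+1)/2d})$ by \eqref{asym}. So the boundary terms at $Y$ tend to zero by Lemma \ref{lem:prim}.

For $K^{(J)}$, move the contour in \eqref{Kj} to $\Re w=1-c$. Apply \eqref{FE} and expand $L_f(1-w)$ as a Dirichlet series. This gives
\[
K^{(J)}(y)=\sum_{m\ge1}a_mm^{-\frac12}\wt\kappa_P(my),\qquad P(w)=\frac1{(w-1+s)(w-c-1)^J}.
\]
By \eqref{asym}, $K^{(J)}(y)\ll y^{-(2J+1)/2d}$. With $P_1(w)=(-w-c)^J$ we also have
\[
(\partial^*)^J\Phi(y)=\rho(y)\kappa_{P_1}(xy)+O\big((y/Y)\,y^{(2J-1)/2d}\big).
\]
The error term contributes $O(Y^{-1}\int_1^Yy^{-1/d}\ud y)=o(1)$. By \eqref{asym},
\[
\kappa_{P_1}(xy)K^{(J)}(y)=\sum_{m\ge1}\sum_{\pm,\pm}B_{m,\pm,\pm}(x)\,e^{2\pi id(\pm x^{1/d}\pm m^{1/d})y^{1/d}}+O(y^{-1/d}),
\]
where the coefficients $B_{m,\pm,\pm}(x)$ are absolutely summable, uniformly in $x$. The frequencies $\pm x^{1/d}\pm m^{1/d}$ are bounded away from zero. Hence $\int_1^\infty\kappa_{P_1}(xy)K^{(J)}(y)\ud^\times y$ converges, and its Riesz means converge with it. So $I_1(Y)$ has a limit for every $s$.

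\emph{The integral $I_2$.} Put $\kappa^{(j)}(y)=y^{1/2-s}\kappa_{(w-s)^{-j}}(xy)$. Then $\partial\kappa^{(j+1)}=\kappa^{(j)}$ and $I_2(Y)=\int_1^Y\rho\,\kappa^{(0)}\ud^\times y$. Integrate by parts $J$ times. The boundary terms at $1$ have limits. The remaining integral tends to zero, since $\partial^J\rho\ll y/Y$ and $\kappa^{(J)}\ll y^{-2}$. The boundary terms at $Y$ begin with $r!\,\kappa^{(r+1)}(Y)$. By \eqref{asym} their sum is
\[
Y^{\frac12-s-\frac{2r+1}{2d}+i\mu}\Big(c_+'e^{2\pi id(xY)^{1/d}}+c_-'e^{-2\pi id(xY)^{1/d}}+O(Y^{-1/d})\Big),
\]
where $c_\pm'=c_\pm'(x)\ne0$. This tends to zero if $\Re s>\frac12-\frac{2r+1}{2d}$, and has no limit otherwise. In the latter range, $L_f^*(1-s)=0$ if and only if $L(s,\pi)=0$. This proves the criterion for convergence.

\emph{The value of the limit.} When the limit exists, it is continuous in $x\notin\BZ$. Integrate it against $\varphi\in C_c^\infty(\BR_+^\times\setminus\BZ)$. By uniform convergence, the result is
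\[
\lim_{Y\to\infty}\int_0^Y\rho(y)K_{\pi,1-s}(y)\CF\varphi(y)\ud^\times y=\int_0^\infty K_{\pi,1-s}(y)\CF\varphi(y)\ud^\times y .
\]
Proposition \ref{prp:def} now identifies the limit as $L_f(s)x^{s-1/2}-H_{\pi,s}(x)$. \qed

\begin{rmk}\label{rmk:LH}
Assume the Lindel\"of hypothesis for $L_f$. Then the term $T^{d(1-\beta)}$ may be dropped from \eqref{class}. So \eqref{Hardy} holds with $e_d$ replaced by $0$, and Lemma \ref{lem:prim} holds with $r=0$, for every $d$. Both theorems then hold with $\SH=L^2$ and $r=0$.

Conversely, suppose that the kernel $H_{\pi,0}$ formed from the coefficients of $L_f^N$ is square-integrable. Then $L_f(w)^N/w$ lies in $\mathbb H^2$, so it is bounded on each line $\Re w=\beta>\frac12$. By \eqref{FE} and convexity, $L_f(\frac12+it)\ll(1+|t|)^{1/N+\epsilon}$. Square-integrability for all $N$ is therefore equivalent to the Lindel\"of hypothesis. Already for $N=1$ and $d\ge5$ it would lower the convexity exponent $d/4$ to $1$.
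\end{rmk}

\end{document}
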